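\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\rev}{\widetilde}
\newcommand{\empt}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\begin{document}
\title{THE MORPHISMS THAT PRESERVE\\ PALINDROMIC RICHNESS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}
A word is {\em rich} if it has as many distinct palindromic factors as its length allows, and an infinite word is {\em almost rich} if its factors miss this maximum by a bounded amount. We determine, over all finite alphabets, the morphisms that preserve richness and those that preserve almost richness. This solves a problem that goes back to the first systematic study of rich words, by Glen, Justin, Widmer, and Zamboni.

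Both properties are decidable in polynomial time. On three or more letters, a non-erasing morphism preserves richness as soon as it does so on words of length at most $12$. On two letters no finite test set exists, but a single test word depending on the morphism suffices.

We also give a necessary and sufficient condition, checkable in polynomial time, for finitely many words to be factors of a common rich word. Finally, we show that the zero defect conjecture fails even for injective morphisms. \medskip

\noindent {\bf Keywords:} palindrome; rich word; defect; morphism; test set; extension graph.

\noindent MSC (2020): 68R15.
\end{abstract}
\hrule

\section{Introduction}

X.~Droubay, J.~Justin, and G.~Pirillo \cite{DJP} noticed that a word of length $n$ never has more than $n+1$ distinct palindromic factors, and that the factors of episturmian words attain this bound. The shortfall from the bound is the {\em defect} of S.~Brlek, S.~Hamel, M.~Nivat, and C.~Reutenauer \cite{BHNR}. A general theory of {\em rich} words (defect zero) and {\em almost rich} words (finite defect) was begun by A.~Glen, J.~Justin, S.~Widmer, and L.Q.~Zamboni \cite{GJWZ}.

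The last part of \cite{GJWZ} aims at a description of the morphisms that preserve these two classes. It gives sufficient conditions for the so-called special $P$-morphisms. It also shows that, under several hypotheses on the images of the letters, a morphism preserving (almost) richness belongs to an extension of the class $P$ of A.~Hof, O.~Knill, and B.~Simon \cite{HKS}. Membership in that class is not sufficient, by an example of L.~Balkov\'a, E.~Pelantov\'a, and \v S.~Starosta \cite{BPS11}. Richness-preserving morphisms appear again in the list of open problems of Pelantov\'a and Starosta \cite{PS}. The strongest results known to us are those of F.~Dolce and E.~Pelantov\'a \cite{DP}. They concern the class $P_{ret}$, in which the images of the letters are return words to a palindrome. Within that class they settle the binary case and give partial results for larger alphabets.

Here we solve both problems for arbitrary morphisms. Section~\ref{S:graphs} expresses richness in terms of graphs and characterizes the finite sets of words that occur together in a rich word (Theorem~\ref{T:compatible}). This compatibility problem was raised by J.~Vesti \cite{V} and in \cite{PS}, where necessary conditions are given. J.~Rukavicka \cite{R} proved it decidable by bounding the length of the words in an exhaustive search.

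In Section~\ref{S:marked} we show that a morphism preserving richness either has all its images in the powers of one word or is a {\em marked $P$-morphism}. Section~\ref{S:rich} determines which marked $P$-morphisms preserve richness. On at least three letters, only the words $aabcc$ have to be examined (Theorem~\ref{T:three}). On two letters, the criterion involves a word whose length depends on the ratio between the lengths of the two images (Theorem~\ref{T:two}), and no bound independent of the morphism is possible. This may be compared with M.~Crochemore's tests for square-free morphisms \cite{C}, where such a ratio is needed for large alphabets rather than small ones.

Section~\ref{S:almost} treats almost richness. There the only further obstruction for a marked $P$-morphism is that it may identify two periodic almost rich words (Theorem~\ref{T:almost}). In Section~\ref{S:end} we apply our results to the zero defect conjecture.

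\subsection{Notation and terminology}

Alphabets are finite, and infinite words are printed in boldface. We write $\rev w$ for the reversal of $w$ and put $[w]=\{w,\rev w\}$. An {\em occurrence of $[v]$} is an occurrence of $v$ or of $\rev v$. A {\em mirror return} to $v$ in $w$ is a factor of $w$ with exactly two occurrences of $[v]$, one as a prefix and one as a suffix. A {\em border} of a word is a prefix that is also a suffix; a border of a palindrome is a palindrome. A non-empty word $z$ is {\em symmetric} if it is a product of two palindromes or, equivalently, if the set of factors of $z^\omega$ is closed under reversal.

The {\em defect} $D(w)$ is $|w|+1$ minus the number of distinct palindromic factors of $w$, the empty word $\empt$ included. For an infinite word it is the supremum over all factors. A word is {\em rich} if its defect is $0$, and an infinite word is {\em almost rich} if its defect is finite. A {\em ups} of $w$ is a palindromic suffix that occurs only once in $w$.

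A morphism $\varphi:\cA^*\to\cB^*$ {\em preserves} a property if $\varphi(w)$ has it whenever $w$ does. As in \cite{GJWZ}, morphisms are non-erasing. We use the following facts from \cite{BHNR,DJP,GJWZ}.
\begin{itemize}
\item[(F1)] $D(w)$ is the number of non-empty prefixes of $w$ without a ups. It is invariant under reversal, and adding a letter at either end raises it by $0$ or $1$.
\item[(F2)] A finite rich word can be extended by a letter, on either side, to a rich word.
\item[(F3)] $z^\omega$ is rich if and only if $z^2$ is rich. It is almost rich if and only if $z$ is symmetric.
\item[(F4)] Inserting a fixed letter after every letter preserves richness, and so does replacing a letter by a fixed positive power of itself.
\end{itemize}
For the theorem of Fine and Wilf and other standard facts on periods, see \cite{L}.

A morphism is {\em cyclic} if all its images are powers of one primitive word $z$. By (F3), it then preserves richness if and only if $z^2$ is rich, and almost richness if and only if $z$ is symmetric. So only non-cyclic morphisms remain to be studied.

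\section{Graphs of factors}\label{S:graphs}

By a {\em language} we mean a set of words closed under factors and reversal. The smallest language containing the factors of $w$ is denoted by $L(w)$. We attach two kinds of graphs to a language $S$.

The graph $T_n(S)$ has a vertex $[v]$ for each $v\in S$ of length $n$. It has an edge $[e]$ for each non-palindrome $e\in S$ of length $n+1$, joining the classes of the prefix and the suffix of $e$ of length $n$.

The {\em extension graph} $G_S(v)$ of a non-palindrome $v$ is bipartite. Its left vertices are the letters $x$ with $xv\in S$, its right vertices are the letters $y$ with $vy\in S$, and its edges are the words $xvy\in S$. If $v$ is a palindrome, the vertices of $G_S(v)$ are the letters $x$ with $xv\in S$, and distinct vertices $x,y$ are adjacent when $xvy\in S$. For $S=L(w)$ we write $T_n(w)$ and $G_w(v)$.

For infinite words whose factors are closed under reversal, the next two lemmas are essentially contained in \cite{BPS13,BDGZ,LPS}. In particular, \eqref{E:defect} is a form of the Brlek--Reutenauer identity. We include proofs because we need arbitrary words and languages.

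\begin{lem}\label{L:returns}
For a finite or infinite word $w$ and $N\ge0$, the following are equivalent:
\begin{itemize}
\item[i)] $T_n(w)$ is a forest for all $n\ge N$;
\item[ii)] all mirror returns in $w$ to words of length at least $N$ are palindromes.
\end{itemize}
Moreover, $D(w)=0$ if and only if these hold for $N=0$, and $D(w)<\infty$ if and only if they hold for some $N$.
\end{lem}
\begin{proof}
Let $u=u'x$ be a prefix of $w$, with $x$ a letter. Call a suffix of $u$ {\em new} if it is not in $L(u')$. Let $e$ be the shortest new suffix and let $n=|e|-1$. No palindromic suffix of $u$ is longer than $e$, since it would have $\rev e$ as a proper prefix. Hence $u$ has a ups if and only if $e$ is a palindrome.

The graphs $T_m(u)$ are connected, because successive factors of length $m$ have equal or adjacent classes. Compare $T_m(u)$ with $T_m(u')$. For $m<n$ nothing changes. For $m>n$ any added edge leads to an added vertex. For $m=n$ no vertex is added, and an edge is added exactly when $e$ is not a palindrome. Thus, by (F1),
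\begin{equation}\label{E:defect}
D(w)=\sum_{m\ge0}\bigl(\text{number of independent cycles of }T_m(w)\bigr).
\end{equation}
This gives the last assertion in terms of $i)$.

$ii)\Rightarrow i)$: Suppose $n\ge N$. The suffix of $u$ of length $n$ is not new, so $u$ ends with a mirror return to it. This is a palindrome of length at least $|e|$, and so it equals $e$. Hence no cycle is created.

$i)\Rightarrow ii)$: Apply the same analysis to a mirror return $u$ to a word $v$ with $|v|\ge N$. Here $n\ge|v|$ and $T_n(u)$ is a forest, so $e$ is a palindrome longer than $v$. It begins with a word of $[v]$, whence $e=u$.
\end{proof}

\begin{lem}\label{L:local}
$G_S(v)$ is isomorphic to a subgraph of $T_{|v|+1}(S)$. If all the $G_S(v)$ are forests, then so are all the $T_n(S)$.
\end{lem}
\begin{proof}
Send the vertices $x$, $y$ to $[xv]$, $[vy]$ and the edge between them to $[xvy]$. This is injective, since $[xv]=[x'v]$ forces $x=x'$, while $[xv]=[vy]$ forces $v=\rev v$ and $x=y$.

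The graph $T_0(S)$ has no edges. Suppose $T_n(S)$ is a forest and $T_{n+1}(S)$ has a cycle with edges $[x_iv_iy_i]$. Let $[u_i]$ be the vertex between the $i$-th edge and the next. If $[v_i]\ne[v_{i+1}]$, then $[u_i]$ is an edge of $T_n(S)$ joining these two classes. Such edges would be distinct and form a closed walk, so there are none. Hence the cycle lies in the copy of $G_S(v_1)$.
\end{proof}

Say that $v$ is {\em crossed} in $w$ if $xvy$, $xvy'$, $x'vy$, $x'vy'\in L(w)$ for some letters $x\ne x'$ and $y\ne y'$.

\begin{cor}\label{C:crossed}
A word $w$ is rich if and only if every $G_w(v)$ is a forest, and then every crossed word is a palindrome. If $w$ is almost rich, these two properties hold for all but finitely many $v$. \qed
\end{cor}

Cycles in extension graphs turn out to be the only obstruction to compatibility.

\begin{theo}\label{T:compatible}
Finite words $w_1,\ldots,w_k$ are factors of a common rich word if and only if all extension graphs of $S=L(w_1)\cup\cdots\cup L(w_k)$ are forests.
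\end{theo}
\begin{proof}
Necessity follows from Corollary~\ref{C:crossed}. For the converse, let $N$ be the greatest length of a word in $S$; we may assume $N\ge1$.

We first build, length by length, a language $M\supseteq S$ with the same letters. Suppose $M$ is known up to length $n+1$, and take one word $v\in M$ in each class of length $n$. The vertices of $G_M(v)$ are known. Extend the forest $G_S(v)$ to a spanning tree on them, bipartite if $v\ne\rev v$. Put into $M$ the words $xvy$ given by its edges, together with their reversals. If $v=\rev v$, also put in $xvx$ for every vertex $x$. Inductively, every word of $M$ extends in $M$ on both sides, so the construction can be continued. All the $G_M(v)$ are trees, and so all the $T_n(M)$ are forests.

Let $K(u)$ be the set of words of length at most $N$ in $L(u)$. Call $u$ {\em admissible} if it is rich and $K(u)\subseteq M$. Choose an admissible $w$ with $K=K(w)$ as large as possible, and let $u$ be an admissible word with prefix $w$, so that $K(u)=K$. No letter $x$ satisfies $K\subsetneq K(ux)\subseteq M$. Indeed, by the proof of Lemma~\ref{L:returns}, appending such a letter could only create a cycle in some $T_n(ux)\subseteq T_n(M)$ with $n<N$, so $ux$ would be admissible. It follows that $|u|\ge N$ and that the suffix $v$ of $u$ of length $N-1$ satisfies
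\begin{equation}\label{E:closed}
vx\in M\ \Rightarrow\ vx\in K\qquad\text{for all letters }x.
\end{equation}

In particular some $vx$ or $x\rev v$ occurs in $u$. So either $v$ is a palindrome, or $[v]$ has an occurrence in $u$ that is neither a prefix nor a suffix. By Lemma~\ref{L:returns}, in both cases the longest proper palindromic suffix $q$ of $u$ has length at least $N-1$. Let $y$ be the letter preceding it. As in \cite{GJWZ,V}, we extend $u$ by $y$. Since $q$ is the ups of $u$ deprived of its first letter, $yqy$ is a ups of $uy$. Moreover $K(uy)=K$, because $qy\in L(u)$. Hence $uy$ is admissible.

Iterating this step gives an infinite rich word $\bw$ with $K(\bw)=K$. As long as $u$ is not a palindrome, each step shortens the part of $u$ preceding its longest palindromic suffix. So $\bw$ has infinitely many palindromic prefixes, and every word of $K$ occurs infinitely often in it. Thus \eqref{E:closed} holds for all $v\in K$ of length $N-1$.

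Suppose \eqref{E:closed} holds for the words of $K$ of length $n\ge1$, and let $v\in K$ have length $n-1$. Some vertex of $G_M(v)$ corresponds to a word of $K$. By \eqref{E:closed} and its reversal, so do all neighbours of such a vertex. As $G_M(v)$ is connected, $v$ satisfies \eqref{E:closed}. Hence all words of $K$ shorter than $N$ satisfy it. Since $\empt\in K$, we get $S\subseteq K$, and a long prefix of $\bw$ contains every $w_i$.
\end{proof}

\section{Marked $P$-morphisms}\label{S:marked}

\begin{defi}
A morphism $\varphi:\cA^*\to\cB^*$, $|\cA|\ge2$, is a {\em marked $P$-morphism} if there are words $s,t$ such that, with $\Phi(w)=s\varphi(w)t$ and $p=st$:
\begin{itemize}
\item[i)] for each $a\in\cA$, $\Phi(a)$ is a palindrome with border $p$;
\item[ii)] the letters $\dot a$ that follow the prefix $p$ in the words $\Phi(a)$ are pairwise distinct.
\end{itemize}
\end{defi}

These are the $P$-morphisms of \cite{GJWZ} that are marked in the sense of S.~Labb\'e and E.~Pelantov\'a \cite{LP}, from whom we also take the map $\Phi$. For instance, the episturmian morphism $a\mapsto a$, $x\mapsto ax$ $(x\neq a)$ is one, with $s=\empt$ and $t=a$.

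The word $\Phi(w)$ is made of {\em blocks} $\Phi(a)$, consecutive blocks overlapping in $p$. Hence
\[
\Phi(\rev w)=\rev{\Phi(w)},\qquad\text{and $\Phi(awb)$ contains $\dot a\,\Phi(w)\,\dot b$.}
\]
By (F2), $\varphi$ preserves richness if and only if $\Phi$ does.

Number the positions of $\Phi(w)$ from $0$. The {\em cuts} are the positions $|\varphi(u)|$ with $u$ a prefix of $w$. The word $p$ occurs at each cut, and the letters on either side of it identify the two blocks that meet there. In particular $\Phi$ is injective. An occurrence of $\Phi(u)$ is {\em aligned} if it starts at a cut; it then comes from an occurrence of $u$ in $w$. The same is true if its suffix $p$ starts at a cut.

The {\em cover} of an occurrence of a word $v$, $|v|\ge|p|$, is the shortest factor $f$ of $w$ whose aligned image $\Phi(f)$ contains it. If $f=cue$ with $c,e$ letters, then the occurrence still contains the aligned $\Phi(u)$ after its first and last letters are removed. A {\em zone} is the aligned image $\Phi(d^k)$ of a maximal run $d^k$ of one letter in $w$.

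Call $v$ {\em synchronizing} if there is a $j$, $0\le j\le|v|-|p|$, such that $i+j$ is a cut whenever $v$ occurs at position $i$ in any $\Phi(w)$. Reading outwards from this cut identifies all the blocks involved. So all occurrences of $v$ have the same cover $f$ and the same position in $\Phi(f)$.

\begin{lem}\label{L:sync}
Let $v$ be synchronizing, with cover $f$.
\begin{itemize}
\item[i)] If $G_w(f)$ is a forest, then so is $G_{\Phi(w)}(v)$.
\item[ii)] If the mirror returns to $f$ in $w$ are palindromes, then so are those to $v$ in $\Phi(w)$.
\end{itemize}
\end{lem}
\begin{proof}
$i)$: If $v=\Phi(f)$, the two graphs are isomorphic under $a\mapsto\dot a$. Otherwise $v$ has only one possible extension on some side, and there is no cycle.

$ii)$: Each occurrence of $[f]$ in $w$ yields one occurrence of $[v]$, or two symmetrically placed ones if $f$ is a palindrome and $v$ is not. All occurrences of $[v]$ arise in this way, and in the same order. So a mirror return to $v$ is a central factor of $\Phi(r)$, where $r$ is either the palindrome $f$ or a mirror return to $f$.
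\end{proof}

Now let $\varphi$ be any morphism. If $\varphi(a)$ and $\varphi(c)$ do not commute, let $t_{ac}$ and $s_{ac}$ be the longest common prefix and the longest common suffix of $\varphi(ac)$ and $\varphi(ca)$. Put
\[
\rho(a,c)=|t_{ac}|,\qquad\lambda(a,c)=|s_{ac}|,\qquad\Phi_{ac}(w)=s_{ac}\varphi(w)t_{ac}.
\]
If they commute, put $\rho(a,c)=\lambda(a,c)=\infty$. In the non-commuting case the following is classical, and is proved by induction on the length of the first run of $u$.
\begin{itemize}
\item[(F5)] If $u\in\{a,c\}^*$ contains both letters or is long enough, then $\varphi(u)$ begins with $t_{ac}$, followed by a letter that determines, and is determined by, the first letter of $u$. The mirror statement holds for $s_{ac}$.
\end{itemize}
In all cases, $\rho(a,c)$ is the length of the longest common prefix of $\varphi(a)^\omega$ and $\varphi(c)^\omega$. We call distinct letters $a,b,c$ a {\em bad triple} if $\rho(a,b)>\rho(a,c)=\rho(b,c)$, or if the same holds for $\lambda$.

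\begin{lem}\label{L:reduce}
Let $\varphi$ be non-cyclic. If $\Phi_{ac}(a)$ is a palindrome whenever it is defined, and there is no bad triple, then $\varphi$ is a marked $P$-morphism.
\end{lem}
\begin{proof}
The least value $\rho_0$ of $\rho$ is finite, and $\rho(a,b)>\rho_0$ is an equivalence relation with at least two classes. A class with two letters would give a bad triple. So $\rho$ is constant on pairs of distinct letters, and likewise $\lambda$. Hence $t_{ac}$ and $s_{ac}$ do not depend on the pair, and (F5) gives the result.
\end{proof}

\begin{prop}\label{P:twelve}
A non-cyclic morphism that maps all rich words of length at most $12$ to rich words is a marked $P$-morphism.
\end{prop}
\begin{proof}
Suppose $\varphi(a)$ and $\varphi(c)$ do not commute. The word
\[
ac\cdot a\cdot caaaca=acac\cdot a\cdot aaca=acaca\cdot a\cdot aca=acacaa\cdot a\cdot ca
\]
is rich. By (F5), $\Phi_{ac}(a)$ is crossed in its image, and hence is a palindrome. Thus the restriction of $\varphi$ to any such pair is a marked $P$-morphism.

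Suppose $\rho(a,b)>\rho(a,c)=\rho(b,c)$, and let $\dot a,\dot c$ refer to the restriction to $\{a,c\}$. Then $\varphi(bc)$ begins with $t_{ac}\dot a$. The rich word $acacaccaacbc$ contains
\[
ac\cdot ac\cdot ac,\qquad ac\cdot ac\cdot ca,\qquad ac\cdot ca\cdot ac,\qquad ca\cdot ac\cdot bc.
\]
With $W=\Phi_{ac}(ac)$, its image therefore contains $\dot cW\dot a$, $\dot cW\dot c$, $\dot c\rev W\dot a$, and $\dot aW\dot a$. So the non-palindrome $W$ is crossed, a contradiction. The reversed word excludes bad triples for $\lambda$, and Lemma~\ref{L:reduce} applies.
\end{proof}

\begin{note}
No non-cyclic erasing morphism preserves richness. Suppose $\varphi(b)=\empt$ and $\varphi(a),\varphi(c)$ do not commute. Then the rich word $cabacacaccaac$ has the same image as $caacacaccaac$, and $W$ is again crossed in it.
\end{note}

\section{Morphisms preserving richness}\label{S:rich}

\subsection{Three or more letters}

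\begin{theo}\label{T:three}
For a non-cyclic morphism $\varphi:\cA^*\to\cB^*$ with $|\cA|\ge3$, the following are equivalent:
\begin{itemize}
\item[i)] $\varphi$ preserves richness;
\item[ii)] $\varphi(w)$ is rich for every rich word $w$ of length at most $12$;
\item[iii)] $\varphi$ is a marked $P$-morphism, and $\Phi(aabcc)$ is rich for all distinct letters $a,b,c$.
\end{itemize}
\end{theo}

Two lemmas prepare the proof, and in both we assume $iii)$. A {\em joint} is a word $\dot a\,p\,\dot b$ with $a\ne b$. Let $Z_a$ be the set of factors of $\varphi(a)^\omega$, that is, of the palindromes $\Phi(a^k)$. Its words are rich by (F3).

\begin{lem}\label{L:joint}
In any $\Phi(w)$, a joint occurs only with its middle part $p$ at a cut.
\end{lem}
\begin{proof}
Any other occurrence of $\dot a\,p\,\dot b$ lies inside a block $\Phi(d)$. Choose $c\notin\{a,b\}$ with $d\in\{a,b,c\}$. Then $\dot a,\dot b,\dot c$ form a triangle in $G_{\Phi(acb)}(p)$, although $\Phi(acb)$ is rich.
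\end{proof}

So a word containing a joint is synchronizing and belongs to no $Z_a$. On the other hand, every occurrence of a word without joints lies in a zone.

\begin{lem}\label{L:common}
If $v\in Z_a\cap Z_b$ with $a\ne b$, then $v$ is a factor of $\Phi(d)$ for every letter $d$.
\end{lem}
\begin{proof}
By induction the proper factors of $v$ occur in every $\Phi(d)$, so $|v|\le|\Phi(d)|+1$. Hence $v$ occurs in $\Phi(dd)$ whenever $v\in Z_d$.

Let $c\notin\{a,b\}$, and suppose $v$ is not a factor of the palindrome $\Phi(c)$. In $\Phi(aacbb)$, the last occurrence of $[v]$ in the first zone and the first one in the last zone are then consecutive. The mirror return they span contains exactly two joints, $\dot a\,p\,\dot c$ and $\dot c\,p\,\dot b$. So it is not a palindrome, contrary to $iii)$. Thus $v$ occurs in $\Phi(c)$. In particular $v\in Z_c$, and the same argument for the pairs $b,c$ and $a,c$ shows that $v$ occurs in $\Phi(a)$ and $\Phi(b)$.
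\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:three}$]
$i)\Rightarrow ii)$ is clear.

$ii)\Rightarrow iii)$: Use Proposition~\ref{P:twelve}. By (F5), $\Phi(aabcc)$ is a factor of the image of the rich word $ab\cdot aabcc\cdot bc$.

$iii)\Rightarrow i)$: Let $w$ be rich, and let $r$ be a mirror return to a non-empty word $v$ in $\Phi(w)$. We show that $r$ is a palindrome. If $v$ contains a joint, this follows from Lemma~\ref{L:sync}. Otherwise Lemma~\ref{L:common} leaves two cases.

{\em Case 1: $v$ occurs in every block.} Then $r$ without its first and last letters contains no block. So $r$ is a factor of some $\Phi(f)$ with $|f|\le2$, which is rich.

{\em Case 2: $v\in Z_d$ for exactly one $d$.} Let $k$ be minimal such that $v$ occurs in $\Phi(d^k)$; note that $k\ge1$. The zones containing $[v]$ are exactly the $\Phi(d^i)$ with $i\ge k$. If $r$ lies in one of them, we are done, since zones are rich. Otherwise $r$ runs from the last occurrence of $[v]$ in one such zone to the first occurrence in the next. These lie in the suffix $\Phi(d^k)$ of the former and in the prefix $\Phi(d^k)$ of the latter. The corresponding factor $d^kud^k$ of $w$ is a mirror return to $d^k$, hence a palindrome, and $r$ is a central factor of $\Phi(d^kud^k)$.
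\end{proof}

\begin{exa}\label{X:toeplitz}
Let $q$ be the rich palindrome $caacbbcaac$, and let $\xi(d)=qd$ for $d\in\{a,b,c\}$. This is a marked $P$-morphism, with $\Xi(w)=\xi(w)q$ and $\dot d=d$. Read one of the test words of $iii)$ from left to right. When $d=a,b,c$ is inserted after $q$ for the first time, the ups is $aca$, $bcaacb$, $cc$ respectively. Throughout the next copy of $q$ there is a ups centred on this $d$, since $cdc$ is new. When $d$ is inserted again, $dqd$ is new, and its central extensions serve up to the end of the next copy of $q$. So $\xi$ preserves richness.
\end{exa}

\subsection{Two letters}

The infinite word $\bt=b\cdot ab\cdot a^2b^2\cdot a^3b^3\cdots$ is rich (cf.\ \cite{GSS}). Indeed, after $bab$, the prefixes ending in the run $a^k$ have ups $a^ib^{k-1}a^i$ $(1\le i<k)$ or $a^k$. Those ending in the run $b^k$ have ups $b^ia^kb^i$ $(1\le i<k)$ or $b^k$. Let $\tau_n=b\cdot ab\cdots a^nb^n\cdot a$. This prefix of $\bt$ has $n$ occurrences of $ab$, and it contains every word $cd^ke$ with $c,d,e\in\{a,b\}$ and $k\le n-2$.

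\begin{theo}\label{T:two}
Let $\varphi:\{a,b\}^*\to\cB^*$ be non-cyclic. Let $\alpha\le\beta$ be the lengths of the images of the letters, and let $n=3\lceil\beta/\alpha\rceil+2$. Then $\varphi$ preserves richness if and only if it is a marked $P$-morphism and $\Phi(\tau_n)$ is a rich word with exactly $n$ occurrences of $\Phi(ab)$.
\end{theo}

Lemma~\ref{L:joint} needed a third letter. It is replaced here by the following fact, which does not involve richness.

\begin{lem}\label{L:neighbour}
Let $\varphi$ be a marked $P$-morphism on $\{a,b\}$. In any $\Phi(w)$, a letter that immediately precedes or follows an occurrence of $\Phi(ab)$ is $\dot a$ or $\dot b$.
\end{lem}
\begin{proof}
Replace each word by the sequence of its factors of length $|p|+1$. Then reversal becomes an involutive antimorphism $u\mapsto\bar u$, and $\Phi$ becomes a morphism. By symmetry it suffices to prove the following.
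\begin{quote}
Let $X=\bar X$ and $Y=\bar Y$ be non-empty words with different first letters. If $j$ is a letter and $XYj$ is a factor of a product of blocks $X$ and $Y$, then $j$ is the first letter of $X$ or of $Y$.
\end{quote}
Take a counterexample with $|XY|$ minimal. No block ends with $\bar j$, and every border $u$ of $X$ or $Y$ satisfies $\bar u=u$. The letter $j$ lies in a block $E$ that begins with $Vj$, where $V$ is a non-empty suffix of $XY$.

If $E=Y$, then $V$ is a border of $Y$, so $Y$ ends with $\bar jV$. Then the block before $E$ ends with $\bar j$, which is impossible. Hence $E=X$, and $X$ ends with $\bar j\bar V$.

If $|V|\ge|Y|$, then $V=X'Y$ with $X'$ a border of $X$. So $X$ ends with $\bar jYX'$, and $E$ is preceded by $\bar jY$. As $X$ and $Y$ have different last letters, the block before $E$ is $Y$, and the one before that ends with $\bar j$. This is again impossible.

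So $V$ is a proper suffix of $Y$, and the block boundaries divide the given occurrence of $Y$ as $UX^kV$. Here $k\ge0$ and $U$ is a proper suffix of a block $F$. Comparing first letters shows that $U\ne\empt$. We also have $Y=\bar VX^k\bar U$.

{\em Case $F=Y$.} Then $U$ is a border of $Y$, so $F=\bar VX^kU$. If $k=0$, the suffix $\bar j\bar V$ of the given occurrence of $X$ puts $\bar j$ just before $F$, which is impossible. If $k\ge1$, then $Yj$ ends with $XUj$ and is a prefix of $UX^{k+1}$. So the pair $X,U$ is a smaller counterexample.

{\em Case $F=X$.} Then $X=X'U$ with $X'\ne\empt$, and $X'$ is a suffix of the given occurrence of $X$. So $X'$ is a border of $X$, and $X=\bar UX'$. If $k=0$, then $X'Yj=XVj$ is a prefix of $XX=\bar UX'X'U$, which is a factor of $YX'X'Y$. So the pair $X',Y$ is a smaller counterexample. If $k\ge1$, then $Yj$ has period $|X|$ and ends with $X\bar Uj$. Hence $\bar Uj$ is a prefix of $X$. So $j$ is the first letter of $X'$, and therefore of $X$, a contradiction.
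\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:two}$]
By Proposition~\ref{P:twelve} we may assume that $\varphi$ is a marked $P$-morphism. Consider a non-aligned occurrence of $\Phi(ab)$ in some $\Phi(w)$. Its cover is $f=cue$ with $|\varphi(u)|<\alpha+\beta$. So $u=d^k$ for a letter $d$ and some $k\le\lceil\beta/\alpha\rceil$, and $f$ is a factor of $\tau_n$. The condition on the number of occurrences therefore says that $\Phi(ab)$ is always aligned.

ONLY IF: Clearly $\Phi(\tau_n)$ is rich. Suppose there is a non-aligned occurrence as above. It reaches neither end of $\Phi(f)$, so by Lemma~\ref{L:neighbour}, $\Phi(f)$ contains $\dot g\,\Phi(ab)\,\dot h$ for some $g,h\in\{a,b\}$. The word $f$ is a factor of $ba^mb$ or $ab^ma$ for some $m\ge1$. Let
\[
z=b\,a^ib^ja^{i'}b^{j'}a,\qquad\{i,i'\}=\{j,j'\}=\{1,\max(m,2)\},
\]
where $i=1$ if and only if $g=b$, and $j'=1$ if and only if $h=a$. The word $z$ is rich. Indeed, it contains $|z|-4$ non-empty powers of letters and the four further palindromes $ba^ib$, $ab^ja$, $ba^{i'}b$, $ab^{j'}a$. Now $L(z)$ contains $f$ and the three two-sided extensions of $ab$ other than $g\,ab\,h$. So the non-palindrome $\Phi(ab)$ is crossed in $\Phi(z)$, a contradiction.

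IF: Let $w$ be rich, and suppose that $G_{\Phi(w)}(v)$ has a cycle. By Lemma~\ref{L:sync}, $v$ is not synchronizing, so it contains neither $\Phi(ab)$ nor $\Phi(ba)$. Thus each edge $xvy$ lies in a block or has a cover $cd^ke$, with $\Phi(d^k)$ a factor of $v$. The edges of the cycle cannot all occur in the rich word $\Phi(\tau_n)$. Hence $v$ contains $V=\Phi(d^{n-1})$ for some letter $d$. Fix one occurrence of $V$ in $v$, and let $\delta=|\varphi(d)|$.

Any occurrence of $V$ in an image under $\Phi$ contains an aligned $\Phi(e^k)$ of length at least $(n-1)\alpha-2\beta\ge\alpha+\beta$. Then $\varphi(e)^\omega$ has period $\delta$, by the theorem of Fine and Wilf if $e\ne d$. So the zone containing this $\Phi(e^k)$ has period $\delta$. The letters next to the zone differ from $\dot e$, so they break the period. Thus the maximal extension of $V$ with period $\delta$ is always a zone.

If $v$ did not have period $\delta$, one end of this zone would lie at a fixed place inside $v$, and $v$ would be synchronizing. So $v$ has period $\delta$. Let $x_0$ and $y_0$ be the letters continuing this period to the left and to the right. If $xvy$ occurs with $x\ne x_0$ and $y\ne y_0$, then $v$ is a whole zone, so $v$ is a palindrome and $x=y$. Therefore every edge of $G_{\Phi(w)}(v)$ has $x=x_0$ or $y=y_0$. If $v\ne\rev v$, all left vertices but $x_0$ have degree at most $1$. If $v=\rev v$, all edges contain $x_0=y_0$. In neither case is there a cycle, so $\Phi(w)$ is rich by Corollary~\ref{C:crossed}.
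\end{proof}

\begin{rem}\label{R:ret}
Suppose $p$ occurs only at cuts, which is the setting of \cite{DP}. Then it is enough that $\Phi(ab)$ be rich. Indeed, a word $v$ containing $p$ is synchronizing, and for any other $v$ each edge $xvy$ lies in $\Phi(a)$ or $\Phi(b)$.
\end{rem}

\begin{prop}
For $N\ge1$, the morphism $\varphi:a\mapsto0$, $b\mapsto10^N1$ maps all rich words of length less than $N$ to rich words, but does not preserve richness. Hence there is no finite test set on two letters.
\end{prop}
\begin{proof}
Here $\Phi=\varphi$, and $\varphi(ab)$ has a non-aligned occurrence in $\varphi(ba^Nb)$. So $\varphi$ does not preserve richness, by the proof above. Let $w$ be rich with $|w|<N$. As the target alphabet is binary, it suffices to show that no non-palindrome $v$ is crossed in $\varphi(w)$. Such a $v$ contains a $1$. Every $1$ in $\varphi(w)$ is adjacent to $0^N$, and $1v1\in L(\varphi(w))$, so $v$ contains $0^N$. In $\varphi(w)$ and $\varphi(\rev w)$ this factor occurs only in the middle of a block $\varphi(b)$. As in Lemma~\ref{L:sync}, $v=\varphi(f)$ with $f$ crossed in $w$. Then $f$ and $v$ are palindromes, a contradiction.
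\end{proof}

\section{Morphisms preserving almost richness}\label{S:almost}

Write $u\sim v$ if $u^\omega$ and $v^\omega$ have the same factors, that is, if the primitive roots of $u$ and $v$ are conjugate.

\begin{theo}\label{T:almost}
A non-cyclic morphism $\varphi$ preserves almost richness if and only if it is a marked $P$-morphism and
\begin{equation}\label{E:separate}
\varphi(u)\sim\varphi(v)\ \Rightarrow\ u\sim v\qquad\text{for all symmetric words }u,v.
\end{equation}
\end{theo}

We prove four lemmas first. The witness in the first one is adapted from the example in \cite{BPS11} mentioned in the introduction.

\begin{lem}\label{L:almost-marked}
A non-cyclic morphism $\varphi$ preserving almost richness is a marked $P$-morphism.
\end{lem}
\begin{proof}
Suppose $\varphi(a)$ and $\varphi(c)$ do not commute, and write $\bt$ on the letters $a,c$. By (F5), the words $\Phi_{ac}(a^k)$, $k\ge2$, are crossed in $\varphi(\bt)$. So they are palindromes for large $k$, and so is their border $\Phi_{ac}(a)$. By Lemma~\ref{L:reduce} it remains to exclude bad triples. The factors of the word $h(\bv)$ used below are closed under reversal, so it is enough to treat $\rho$.

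Let $\rho(a,b)>\rho(a,c)=\rho(b,c)$ and $t=t_{ac}=t_{bc}$. Then $\varphi(a)^\omega$ and $\varphi(b)^\omega$ begin with $ty$, and $\varphi(c)^\omega$ begins with $ty'$, for letters $y\ne y'$. Choose $j\in\{1,2\}$ so that the left-infinite words
\begin{equation}\label{E:left}
\cdots\varphi(c)\varphi(c)\varphi(a)\qquad\text{and}\qquad\cdots\varphi(c)\varphi(c)\varphi(b^j)
\end{equation}
differ. This is possible, since equality for both values of $j$ would make $\varphi(b)$ and $\varphi(c)$ commute. Let $s$ be their longest common suffix. Fix $N$ large compared with $|s|$ and $|\varphi(abc)|$. By (F4), the morphism $h:a\mapsto ac^N$, $b\mapsto b^jc^N$, $c\mapsto c^{2N}$ preserves richness.

Let $\bv$ be the fixed point of the morphism $\xi$ of Example~\ref{X:toeplitz}. It is rich, and it begins with the palindromes $q_i=\Xi^i(\empt)$. Since it contains $aa$, $ac$, $bb$, $bc$, it contains $aq_ia$, $aq_ic$, $bq_ib$, $bq_ic$. Put $X=c^Nh(q_i)$ and $W=s\varphi(X)t$. By (F5) and the choice of $s$, the word $W$ is crossed in $\varphi(h(\bv))$. Fix $i\ge1$ so large that $W$ is a palindrome.

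The word $X$ is a palindrome of the form $c^{m_0}u_1c^{m_1}\cdots u_\ell c^{m_\ell}$, with $m_k\ge N$ and $u_k\in\{a,b^j\}$. Let $d_k$ be the letter of $u_k$, and let $\gamma=|\varphi(c)|$. Extend each $\varphi(c^{m_k})$ as far as possible in $W$ with period $\gamma$, and call the result $R_k$. By (F5),
\[
R_k=s_{d_kc}\,\varphi(c^{m_k})\,t\qquad(1\le k\le\ell).
\]
A factor of $W$ of length at least $N\gamma$ overlaps some $\varphi(c^{m_k})$ in at least $\gamma$ letters. So $R_0,\ldots,R_\ell$ are the only maximal factors with period $\gamma$ that are this long. Hence reversing $W$ exchanges $R_k$ and $R_{\ell-k}$.

For $1\le k<\ell$ we have $m_{\ell-k}=m_k$ and $d_{\ell-k}=d_{k+1}$, so comparing lengths gives $\lambda(d_k,c)=\lambda(d_{k+1},c)$. Both $a$ and $b$ occur in $X$, and therefore $s_{ac}=s_{bc}$. Since $\Phi_{ac}(a)$ and $\Phi_{bc}(b)$ are palindromes, both words in \eqref{E:left} end with $ys_{ac}$. Thus $|s|>|s_{ac}|$, and $R_0$ does not reach the beginning of $W$. But $R_\ell$ reaches its end, a contradiction.
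\end{proof}

Let $z$ be primitive. A {\em $z$-run} of $\bw$ is an occurrence of a factor $R$ of $z^\omega$, $|R|\ge|z|$, between letters $x,y$ such that neither $xR$ nor $Ry$ is a factor of $z^\omega$. Its {\em entrance} is the prefix of $xR$ of length $|z|+1$, and its {\em exit} is the suffix of $Ry$ of that length. Distinct $z$-runs overlap in fewer than $|z|$ letters.

\begin{lem}\label{L:exit}
Let $\bw$ be almost rich, with arbitrarily long $z$-runs. Then $z$ is symmetric, and there is a word $e$ such that every sufficiently long $z$-run is a palindrome with exit $e$ and entrance $\rev e$.
\end{lem}
\begin{proof}
The first claim follows from (F3). Call a word {\em frequent} if it is the exit or the reversed entrance of arbitrarily long runs. For a long enough run $R$, between letters $x$ and $y$, both the exit and the reversed entrance are frequent. Let $x_0,y_0$ be the letters continuing the period of $R$. Longer runs show that $xRy_0$, $x_0Ry$, $x_0Ry_0\in L(\bw)$, so $R$ is crossed. By Corollary~\ref{C:crossed}, if $R$ is long enough then it is a palindrome and $G_{\bw}(R)$ has no triangle. Hence $x_0=y_0$ and $x=y$, and the entrance of $R$ is the reversal of its exit.

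Now fix a sufficiently long factor $v$ of $z^\omega$. All occurrences of $[v]$ lie in runs of this kind. Two consecutive runs containing $[v]$ are linked by a mirror return to $v$, which is a palindrome by Lemma~\ref{L:returns}. So the exit of the first is the reversed entrance of the second, and all these runs have the same exit.
\end{proof}

\begin{lem}\label{L:both}
If $u\not\sim v$ are primitive symmetric words, then some almost rich word has arbitrarily long $u$-runs and arbitrarily long $v$-runs.
\end{lem}
\begin{proof}
Write $u=u_1u_2$ and $v=v_1v_2$ as products of palindromes. Put $U_k=u^ku_1$, $V_k=v^kv_1$, and $\bw=U_1V_1U_2V_2\cdots$. Since $u^\omega$ and $v^\omega$ have no long common factor, the long $u$-runs and $v$-runs of $\bw$ are the words $\rev eU_ke$ and $\rev fV_kf$ with $k$ large, for fixed words $e,f$.

Consider a prefix $\cdots V_{k-1}U_ky$ of $\bw$ with $k$ large and $|e|<|y|\le|V_kf|$. If $|y|\le|V_{k-1}f|$, it ends with $\rev yU_ky$. This is a ups, because it contains the only $u$-run of length $|\rev eU_ke|$ together with both adjacent letters. Otherwise it ends with $\rev fy$, which has a ups $q$ by (F3). By periodicity $|q|>|y|-|v|$, so $q$ can occur only in long $v$-runs. The earlier ones are proper prefixes of $\rev fy$, and hence $q$ is a ups of the whole prefix.

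The same argument applies to the prefixes $\cdots U_kV_ky$ with $|f|<|y|\le|U_{k+1}e|$. So all long prefixes of $\bw$ have a ups.
\end{proof}

\begin{lem}\label{L:periodic}
Let $\varphi$ be a marked $P$-morphism and $K=\bigl(\sum_a|\varphi(a)|\bigr)^2$. If $v$ is not synchronizing and $|v|\ge|p|+K$, then the cover of each occurrence of $v$ is a factor of some $u^\omega$ with $|u|\le K$.
\end{lem}
\begin{proof}
Form a directed graph with a base vertex and, for each letter $a$, a circuit of length $|\varphi(a)|$ through it. Label the edges of this circuit by the successive factors of $\Phi(a)$ of length $|p|+1$. An occurrence of $v$ gives a path of length $|v|-|p|$, and the cuts are its visits to the base vertex. The edges leaving any vertex have distinct labels, and so do the edges entering it. Only the base vertex has more than one of either. Hence moving two distinct vertices along equally labelled edges defines a partial injection on the set of ordered pairs of distinct vertices. This set has fewer than $K$ elements.

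Since $v$ is not synchronizing, any path of $v$ can be paired with another path of $v$ starting at a different vertex. The pair makes at least $K$ moves, so it lies on a cycle of the partial injection. The given path thus follows a closed path of length at most $K$, which spells the required word $u$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:almost}$]
By Lemma~\ref{L:almost-marked} we may assume that $\varphi$ is a marked $P$-morphism. By (F1) we may work with $\Phi(\bw)=s\varphi(\bw)$ instead of $\varphi(\bw)$. If $u$ is symmetric, then so is $\varphi(u)$. If $R$ is a $u$-run of $\bw$, then $\Phi(R)$ is a $z$-run of $\Phi(\bw)$, where $z$ is the primitive root of $\varphi(u)$; this is because $a\mapsto\dot a$ is injective.

ONLY IF: Suppose $u,v$ violate \eqref{E:separate}. We may take them primitive. Let $\bw$ be given by Lemma~\ref{L:both}. Its $u$-runs and its $v$-runs both give arbitrarily long $z$-runs in $\Phi(\bw)$. The exit of such a run determines its periodic continuation to the left. Decoding this continuation block by block from the right recovers $u$ or $v$, as the case may be, up to conjugacy. So the two kinds of runs have different exits, and $\Phi(\bw)$ is not almost rich by Lemma~\ref{L:exit}.

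IF: Let $\bw$ be almost rich. If it is ultimately periodic, use (F1) and (F3). Otherwise we show that the mirror returns to any long enough factor $v$ of $\Phi(\bw)$ are palindromes. If $v$ is synchronizing, its cover is long, and Lemmas~\ref{L:returns} and \ref{L:sync} apply.

If it is not, then by Lemma~\ref{L:periodic} each occurrence of $[v]$ has a cover that is a factor of some $u^\omega$, with $u$ primitive and $|u|\le K$. There are finitely many such $u$, and $v$ is long. So this cover lies in a long $u$-run, and $\bw$ has arbitrarily long $u$-runs. In particular $u$ is symmetric, and $v$ is a factor of $\varphi(u)^\omega$. If $u'$ arises from another occurrence, then $\varphi(u)\sim\varphi(u')$ by the theorem of Fine and Wilf, so $u\sim u'$ by \eqref{E:separate}.

Thus all occurrences of $[v]$ lie in the images of long $u$-runs for a single $u$. By Lemma~\ref{L:exit} these runs are palindromes, and each is a border of every longer one. A mirror return to $v$ inside the image of one run is a palindrome, because $\varphi(u)^\omega$ is almost rich. Any other mirror return goes from the last occurrence of $[v]$ in some $\Phi(R)$ to the first in some $\Phi(R')$. Let $f$ be the shorter of $R$ and $R'$, and let $r$ be the factor of $\bw$ from the suffix $f$ of $R$ to the prefix $f$ of $R'$. An intermediate occurrence of $f$ would lie in a third run and give an intermediate occurrence of $[v]$. So $r$ is a mirror return to the long word $f$, and hence a palindrome. Our return to $v$ is a central factor of $\Phi(r)$.
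\end{proof}

\begin{rem}
If $\varphi(u)\sim\varphi(v)$ and $u\not\sim v$, the two corresponding periodic paths in the proof of Lemma~\ref{L:periodic} are never at the same vertex at the same time. So they run along a cycle of the partial injection. Hence \eqref{E:separate} can be checked in polynomial time by listing these cycles.
\end{rem}

\begin{exa}
For $a\mapsto0$, $b\mapsto101$ the only cycle gives $u\sim v\sim ab$, so this morphism preserves almost richness. It does not preserve richness, since $0101$ has a non-aligned occurrence in the image of $bab$. The square $a\mapsto abba$, $b\mapsto baab$ of the Thue--Morse morphism is a marked $P$-morphism that violates \eqref{E:separate} with $u=a$ and $v=b$.
\end{exa}

\section{Concluding remarks}\label{S:end}

The {\em zero defect conjecture} asserted that an aperiodic fixed point of a primitive morphism has defect $0$ or $\infty$. Labb\'e, Pelantov\'a, and Starosta \cite{LPS} proved it on two letters and for a large class of marked morphisms. M.~Bucci and E.~Vaslet refuted it in general with the non-injective morphism $a\mapsto aabcacba$, $b\mapsto aa$, $c\mapsto a$ (see \cite{LPS}), and it is suggested in \cite{PS} that some refinement may still hold. Our criteria show that assuming injectivity is not enough.

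\begin{prop}
The morphism $\varphi:a\mapsto abcbabcb$, $b\mapsto acabcbac$, $c\mapsto ac$ is primitive and injective, and its fixed point is aperiodic with finite positive defect.
\end{prop}
\begin{proof}
Primitivity is clear. We have $\varphi=\pi\circ\sigma$ for the injective morphisms
\[
\sigma:a\mapsto00,\ b\mapsto101,\ c\mapsto1\qquad\text{and}\qquad\pi:0\mapsto abcb,\ 1\mapsto ac.
\]
So the fixed point of $\varphi$ is $\pi(\bv)$, where $\bv$ is the fixed point of $\sigma\circ\pi:0\mapsto001011101$, $1\mapsto001$. The latter is a marked $P$-morphism with $s=01$ and $t=0010$, and $p=010010$ occurs only at cuts. Since $\Phi(01)=010010111010010010$ is rich, so is $\bv$, by Remark~\ref{R:ret}.

Next, $\pi$ is a marked $P$-morphism whose cuts are the occurrences of $a$, so it satisfies \eqref{E:separate}. By Theorem~\ref{T:almost}, $\pi(\bv)$ has finite defect. The defect is positive because of the factor $cbac$. Finally, each $\Phi^n(0)$ is followed in $\bv$ by both letters. So $\pi(\bv)$ has arbitrarily long factors followed by both $b$ and $c$, and it is aperiodic.
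\end{proof}

We do not claim that the length $12$ in Theorem~\ref{T:three} is optimal. Also, a morphism can generate a rich word without preserving richness \cite{GJWZ}, and our theorems do not describe that larger class of morphisms.

\begin{thebibliography}{99}

\bibitem{BPS11} L.~Balkov\'a, E.~Pelantov\'a, \v S.~Starosta, Infinite words with finite defect, {\it Adv. in Appl. Math.} 47 (2011) 562--574.

\bibitem{BPS13} L.~Balkov\'a, E.~Pelantov\'a, \v S.~Starosta, Proof of the Brlek--Reutenauer conjecture, {\it Theoret. Comput. Sci.} 475 (2013) 120--125.

\bibitem{BHNR} S.~Brlek, S.~Hamel, M.~Nivat, C.~Reutenauer, On the palindromic complexity of infinite words, {\it Internat. J. Found. Comput. Sci.} 15 (2004) 293--306.

\bibitem{BDGZ} M.~Bucci, A.~De~Luca, A.~Glen, L.Q.~Zamboni, A connection between palindromic and factor complexity using return words, {\it Adv. in Appl. Math.} 42 (2009) 60--74.

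\bibitem{C} M.~Crochemore, Sharp characterizations of squarefree morphisms, {\it Theoret. Comput. Sci.} 18 (1982) 221--226.

\bibitem{DP} F.~Dolce, E.~Pelantov\'a, On morphisms preserving palindromic richness, {\it Fund. Inform.} 185 (2022) 1--25.

\bibitem{DJP} X.~Droubay, J.~Justin, G.~Pirillo, Episturmian words and some constructions of de Luca and Rauzy, {\it Theoret. Comput. Sci.} 255 (2001) 539--553.

\bibitem{GJWZ} A.~Glen, J.~Justin, S.~Widmer, L.Q.~Zamboni, Palindromic richness, {\it European J. Combin.} 30 (2009) 510--531.

\bibitem{GSS} C.~Guo, J.~Shallit, A.M.~Shur, Palindromic rich words and run-length encodings, {\it Inform. Process. Lett.} 116 (2016) 735--738.

\bibitem{HKS} A.~Hof, O.~Knill, B.~Simon, Singular continuous spectrum for palindromic Schr\"odinger operators, {\it Commun. Math. Phys.} 174 (1995) 149--159.

\bibitem{LP} S.~Labb\'e, E.~Pelantov\'a, Palindromic sequences generated from marked morphisms, {\it European J. Combin.} 51 (2016) 200--214.

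\bibitem{LPS} S.~Labb\'e, E.~Pelantov\'a, \v S.~Starosta, On the zero defect conjecture, {\it European J. Combin.} 62 (2017) 132--146.

\bibitem{L} M.~Lothaire, {\it Combinatorics on Words}, Addison-Wesley, Reading, Massachusetts, 1983.

\bibitem{PS} E.~Pelantov\'a, \v S.~Starosta, On words with the zero palindromic defect, in: {\it Combinatorics on Words (WORDS 2017)}, Lecture Notes in Computer Science, vol.~10432, 2017, pp.~59--71.

\bibitem{R} J.~Rukavicka, Construction of a rich word containing given two factors, 2019, arXiv:1904.10202.

\bibitem{V} J.~Vesti, Extensions of rich words, {\it Theoret. Comput. Sci.} 548 (2014) 14--24.

\end{thebibliography}
\end{document}
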